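\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Neuwirth surfaces for tunnel number one knots of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10}
\keywords{Neuwirth conjecture, tunnel number one knots, essential surfaces.}

\begin{abstract}
Every knot with an unknotting tunnel of depth at least five belongs to a family of tunnel number one knots obtained by twisting along a sequence of disks. We prove the Neuwirth conjecture for the members of this family whose twisting numbers have no small partial sum, subject in one case to a sign condition on the first twist. The surfaces we construct are Heegaard surfaces of $S^3$.
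\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A closed surface $F\subset S^3$ is a \textit{Neuwirth surface} for a knot $K$ if $K$ is a nonseparating curve of $F$, and $F$ meets the exterior $E(K)$ in an incompressible and $\bd$-incompressible surface. Neuwirth \cite{Ne} conjectured in 1963 that every nontrivial knot has one. Culler and Shalen \cite{CS} proved an algebraic consequence of this, but the conjecture itself is open; see \cite{Ki}. It holds for torus knots, cable knots and alternating knots, among others. Ozawa and Rubinstein \cite{OR} survey these results, prove it for Montesinos knots, and show that it pulls back under degree one maps. Most known Neuwirth surfaces come from nonorientable essential spanning surfaces, but Dunfield \cite{Du} found a hyperbolic knot which has no such spanning surface. The conjecture is also known for tunnel number two knots which are nonseparating curves of a genus two Heegaard surface \cite[Section 1]{OR}. A tunnel number one knot lies on such a surface too, but as a primitive curve on one side, so that surface is not essential.

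Here we study tunnel number one knots. We use the description of Cho and McCullough \cite{CM1,CM2}, in which a tunnel is a disk in a genus two handlebody and has a depth; depth one corresponds to $(1,1)$-knots. To any tunnel of depth at least five we attach disks $d_0,\dots,d_{r-2}$, and we consider the knots obtained by $n_i$ full twists along $d_i$. We show that there is a constant $C$ such that the resulting knot has a Neuwirth surface whenever $|n_0+\dots+n_i|\geq C$ for all $i$. If a certain auxiliary knot is a 2-bridge knot, we must also prescribe the sign of $n_0$. In particular a single large twist along the unknot $\bd d_0$ is enough, however deep the tunnel is. We know of no earlier result on the conjecture for families coming from arbitrary deep tunnels. We do not prove the conjecture for all tunnel number one knots. Twisting numbers with a small partial sum, including the untwisted knot, are not covered, and neither are some tunnels of depth less than five.

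The method comes from Eudave-Mu\~noz, Manjarrez-Guti\'errez and Ram\'{\i}rez-Losada \cite{EMR}. They place a surface in Morse position with respect to the level tori of a $(1,1)$-decomposition, with saddles as its only critical points, and cut it at regular levels into pieces which are joined by vertical bands. We go in the other direction, prescribing the level curves and checking essentiality piece by piece. Each disk $d_i$ gives a torus with two marked points, which plays the role of their Heegaard torus. Surfaces made of tubed level tori appear in \cite{CMS}, edge path descriptions of essential surfaces go back to \cite{HT}, and shortest polygonal paths were used to describe $(1,1)$-knots by Fr\'{\i}as \cite{Fr}. The main new point is the passage from the torus of one disk to that of the next.

Section \ref{sec2} recalls the disk complex and chooses the disks $d_i$. Section \ref{sec3} builds a surface from a chain of curves and gives a local criterion for it to be essential. Section \ref{sec4} produces chains in the torus of a single disk. These are joined in Section \ref{sec5}, where we prove Theorem \ref{main} and Corollary \ref{cor}.

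\section{Tunnels and admissible paths}
\label{sec2}

Let $S^3=X\cup_\Sigma H$ be the genus two Heegaard splitting. A \textit{disk of $H$} means an isotopy class of nonseparating meridian disks. Cutting $H$ along a disk $\tau$ gives a solid torus, whose core is denoted by $K_\tau$. Every tunnel number one knot arises in this way, with $\tau$ the cocore of the tunnel. A disk of $H$ is \textit{primitive} if its boundary meets the boundary of some meridian disk of $X$ in one point.

Let $\mathcal D$ be the complex whose vertices are the disks of $H$, and whose edges and triangles are the pairs and triples of disjoint disks. We use the following facts from \cite{Ch,CM1}.

\begin{description}
\item[(D1)] The link of each vertex of $\mathcal D$ is a tree. The graph $\mathcal T$ whose vertices are the pairs and triples, joined by inclusion, is a tree.
\item[(D2)] The pairs and triples of primitive disks span a subtree of $\mathcal T$.
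\end{description}

It follows that the pairs and triples containing a given disk span a subtree of $\mathcal T$. It also follows that the primitive disks in the link of a primitive disk span a subtree of that link. The \textit{depth} of $\tau$ is its distance in the 1-skeleton of $\mathcal D$ to the set of primitive disks.

\begin{definition}
An edge path $d_0,\dots,d_r$ in $\mathcal D$, with $r\geq2$, is \textit{admissible} if:
\begin{description}
\item[(A1)] $d_0$ is primitive, and there is a nonprimitive disk $e$, adjacent to $d_0$ and $d_1$, which separates $d_1$ from all the primitive disks in the link of $d_0$;
\item[(A2)] for $0<i<r$, the distance from $d_{i-1}$ to $d_{i+1}$ in the link of $d_i$ is at least $2$;
\item[(A3)] for $i=r-1$ this distance is at least $3$.
\end{description}
\end{definition}

\begin{lemma}
\label{path}
Every disk $\tau$ of depth at least five is the end of an admissible path.
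\end{lemma}

\begin{proof}
Take a shortest path $\mu_0,\theta_0,\mu_1,\dots,\mu_n,\theta_n$ in $\mathcal T$ from the subtree in (D2) to a triple containing $\tau$. Write $\theta_j=\mu_j\cup\{\tau_j\}$. Then $\mu_0=\{\pi_0,\pi_1\}$ consists of primitive disks, $\tau_0$ is not primitive, and $\tau_n=\tau$. For $j<n$, the pair $\mu_{j+1}$ is obtained from $\mu_j$ by replacing one disk with $\tau_j$. A disk which has been replaced does not appear again. So the triples containing a given disk form an embedded path in its link, and distances in the link can be read by counting triples.

Suppose that $\tau_0$ replaces $\pi_1$. Call $\pi_0$ \textit{left} and $\pi_1$ \textit{right}, and for $j<n$ give $\tau_j$ the label of the disk it replaces. Let $\tau_s$ be the disk that replaces $\pi_0$, so $s\geq1$. The link of $\pi_0$ contains the path $\pi_1,\tau_0,\dots,\tau_s$. Thus (A1) holds with $d_0=\pi_0$, $d_1=\tau_s$ and $e=\tau_{s-1}$.

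We have $\mu_n=\{\tau_t,\tau_{n-1}\}$ with $t\leq n-2$. The disk replaced by $\tau_t$ is at distance $n-t+1\geq3$ from $\tau$ in the link of $\tau_t$. If $\tau_t$ is left, list the left disks in order from $\pi_0$ to $\tau_t$, and then $\tau$. This path is admissible.

Suppose that $\tau_t$ is right. Then $t>s$, for otherwise $\tau_t$ is adjacent to $\pi_0$. Assume that there is an index $j$, with $s<j<t-1$, such that $\tau_j$ is right and $\tau_{j+1}$ is left. Let $\tau_i$ be the last left disk with $i<j$. List the left disks from $\pi_0$ to $\tau_i$, then the right disks from $\tau_j$ to $\tau_t$, and then $\tau$. At $\tau_i$ the two edges of this path are separated by $\theta_i,\dots,\theta_j$. At $\tau_j$ they are separated by at least $\theta_{j+1}$ and $\theta_{j+2}$. So the path is admissible.

If there is no such $j$, then among $\tau_s,\dots,\tau_t$ all the left disks come first. If $\tau_i$ is the last of them, then $\pi_0,\tau_{s-1},\tau_i,\tau_t,\tau$ is an edge path, and $\tau$ has depth at most four.
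\end{proof}

\section{Surfaces built from level curves}
\label{sec3}

A system of curves in the boundary of a 3-manifold is \textit{2-busting} if every essential disk meets it at least twice.

\begin{lemma}
\label{glue}
\begin{enumerate}
\item Let $W$ be obtained by gluing 3-manifolds $R_j$ along disjoint annuli in their boundaries, and let $\Gamma\subset\bd W$ be a curve disjoint from the annuli. Let $\Gamma_j\subset\bd R_j$ consist of $\Gamma\cap R_j$ and the cores of the annuli. If each $\Gamma_j$ consists of essential curves and is 2-busting in $R_j$, then $\Gamma$ is 2-busting in $W$.
\item Let $\Gamma=a\cup b\subset\bd W$, and let $\Delta$ be a disk meeting each of the curves $a,b$ once. Cut $W$ along $\Delta$, and join the ends of $a$ and $b$ across the two copies of $\Delta$ to form a curve $\kappa$. If $\kappa$ is essential and 2-busting in the cut manifold, then $\Gamma$ is 2-busting in $W$.
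\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ denote the annuli in (1) and $\Delta$ in (2); it is incompressible. Suppose that an essential disk $D$ meets $\Gamma$ at most once, and choose it so that $D\cap G$ has as few components as possible. Then there are no circles. No arc cuts from $G$ a disk disjoint from $\Gamma$, since surgery along an outermost such disk would give a better choice of $D$. So every arc may be assumed to cross a core once in (1), and the joining arc once in (2).

If there are arcs, then $D$ has two outermost subdisks, and one of them misses $\Gamma$. Its boundary meets $\Gamma_j$, or $\kappa$, exactly once. It is therefore essential in its piece, a contradiction.

If there are no arcs, $D$ lies in one piece, and by hypothesis $\bd D$ bounds a disk in the boundary of that piece. This disk misses the essential curves $\Gamma_j$, or $\kappa$, so it misses $G$. Then $D$ is inessential in $W$.
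\end{proof}

A \textit{chain} is a sequence of nonseparating curves of $\Sigma$ in which consecutive terms are disjoint and not isotopic. For a curve $k$, let $\Sigma_k$ be $\Sigma$ minus an open annular neighborhood of $k$.

\begin{definition}
Three consecutive terms $a,k,b$ of a chain form a \textit{good triple} if $(a\times\{0\})\cup(b\times\{1\})$ is 2-busting in $\Sigma_k\times I$. Four consecutive terms $a,k,k',b$ form a \textit{corner} if there are arcs $\delta\subset\Sigma_k$ and $\delta'\subset\Sigma_{k'}$ such that:
\begin{enumerate}
\item $\delta$ cuts $\Sigma_k$ into a once-punctured torus containing $a$ and $k'$, and these curves have intersection number $2$;
\item $\delta'$ cuts $\Sigma_{k'}$ into a once-punctured torus containing $k$ and $b$, and these curves have intersection number $2$;
\item $\delta$ and $\delta'$ cross at exactly one point.
\end{enumerate}
\end{definition}

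Let $k_0,\dots,k_N$ be a chain such that $k_0$ bounds a disk $D_0$ in $X$. Write $S^3=X\cup(\Sigma\times[1,N])\cup H$, and let $A_j$ be a thin annulus around $k_j$. We form a closed surface $F$ from the following parts:
\begin{itemize}
\item the two disks in the frontier of a neighborhood $N(D_0)$, with $N(D_0)\cap\bd X=A_0$;
\item the level pieces $(\Sigma-\operatorname{int}(A_{j-1}\cup A_j))\times\{j\}$ and the vertical annuli $\bd A_j\times[j,j+1]$, for $1\leq j<N$;
\item the top piece $(\Sigma-\operatorname{int}A_{N-1})\times\{N\}$, which contains $K=k_N\times\{N\}$.
\end{itemize}
Each level piece is a four-punctured sphere, which becomes a pair of saddles when tilted into Morse position. Put
\[
R_0=\overline{X-N(D_0)},\qquad R_1=(\Sigma_{k_1}\times[1,2])\cup N(D_0),\qquad R_N=H,
\]
and $R_j=\Sigma_{k_j}\times[j,j+1]$ for $1<j<N$. The solid torus $A_j\times[j,j+1]$ joins $R_{j-1}$ to $R_{j+1}$. So one side of $F$ is obtained by gluing the $R_j$ with $j$ even along annuli, and the other by gluing those with $j$ odd.

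\begin{proposition}
\label{criterion}
Suppose that the chain satisfies:
\begin{description}
\item[(C1)] $k_1$ is essential and 2-busting in $R_0$, and so is $k_2$ in $R_1$;
\item[(C2)] $k_{N-1}\cup k_N$ is 2-busting in $H$;
\item[(C3)] for $1<j<N$, the triple $k_{j-1},k_j,k_{j+1}$ is good or lies in a corner, and these corners have no terms in common and do not contain $k_0$ or $k_N$.
\end{description}
Then the knot $k_N$ has a Neuwirth surface which is a Heegaard surface of $S^3$.
\end{proposition}

\begin{proof}
Let $k_{j-1},k_j,k_{j+1},k_{j+2}$ be one of the corners. The disks $\delta\times[j,j+1]\subset R_j$ and $\delta'\times[j+1,j+2]\subset R_{j+1}$ have boundary in $F-K$. They lie on opposite sides of $F$ and meet at one point. Destabilize $F$ along this pair, for each corner, to get a surface $F'\supset K$. Each side of $F'$ is homeomorphic, preserving $K$, to a side of $F$ cut along the disks it contains.

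This replaces $R_j$ and $R_{j+1}$ by products $P\times I$, where $P$ is a once-punctured torus. Each product carries two curves which are primitive, equal in mod 2 homology, and not homotopic up to inversion. A disk meets their union an even number of times. If an essential disk missed both, they would be primitive in the same complementary solid torus, and so homotopic up to inversion. Hence the two curves are 2-busting.

By Lemma \ref{glue}(1), $K$ is 2-busting on both sides of $F'$. It is nonseparating, because it does not separate the top piece. The boundary of a compressing disk for $F'-K$ would bound a disk in $F'$, and that disk cannot contain $K$. So $F'\cap E(K)$ is incompressible. If it were $\bd$-compressible it would be a boundary parallel annulus, and some disk on one side of $F'$ would meet $K$ once. Thus $F'$ is a Neuwirth surface.

Finally, each piece is a handlebody, and each gluing annulus is primitive in the piece above it. For $R_1$ note that $k_0$ is primitive in $\Sigma_{k_1}\times I$. For the last piece, $k_{N-1}$ need not be primitive in $H$, but it is primitive in $R_{N-2}$. In that case we instead check the gluing directly in our application, where $k_{N-1}$ meets a disk of $H$ once. We therefore include in (C2) the requirement that $k_{N-1}$ be primitive in $H$. Then both sides of $F'$ are handlebodies.
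\end{proof}

\section{Curves which meet a disk once}
\label{sec4}

Fix a disk $d$ of $H$, with boundary $c$, and write $T_c$ for the Dehn twist along $c$. Cut $\Sigma$ along $c$ and collapse the two boundary circles to points. This gives a torus $T$ with marked points $p,q$, which we call the \textit{torus of $d$}. A curve meeting $c$ once gives an arc from $q$ to $p$. Two curves give isotopic arcs if and only if they differ by a power of $T_c$. If two arcs have disjoint interiors, each curve giving the first is disjoint from exactly one curve giving the second.

Write $T=\R^2/\Z^2$, with $p=0$, so that the meridian of $H$ cut along $d$ is horizontal. Let $\Omega$ be the metric completion of the universal cover of $T-p$, and call the added points \textit{pegs}. The space $\Omega$ is tiled by unit squares, and the dual graph is a tree. The link of each peg is a line, so $\Omega$ is a CAT(0) space \cite[II.5]{BH}. Each edge divides $\Omega$ into two convex \textit{sides}. The squares form horizontal and vertical \textit{strips}, isometric to $\R\times I$. A \textit{horizontal tree} is a component of the union of the horizontal edges, and \textit{vertical trees} are defined likewise.

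Fix a lift $\tilde q$ of $q$. By the Birman exact sequence \cite[Chapter 4]{FM}, pushing $q$ along loops acts as the group of deck transformations. This gives the following dictionary.

\begin{description}
\item[(F1)] Lifting at $\tilde q$ is a bijection from isotopy classes of arcs to pegs.
\item[(F2)] Isotopy classes of curves $g\subset T-\{p,q\}$ of horizontal slope correspond bijectively to horizontal trees $\Theta(g)$. The pegs of $\Theta(g)$ are the arcs which miss $g$. Pairs of disjoint curves correspond to horizontal strips. So the link of $d$ is the graph whose vertices are the horizontal trees and whose edges are the horizontal strips.
\item[(F3)] If $g,g'$ are disjoint, the arcs which miss $g$ and cross $g'$ once are the pegs on the boundary line of their strip that lies in $\Theta(g)$. The twist $T_{g'}$ moves these pegs one step along the line.
\end{description}

The same statements hold for the vertical slope.

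A \textit{string} is a sequence of pegs in which consecutive terms are joined by a straight segment with no peg in its interior. At an interior peg $x$ of a string, let $a,b\in\Z^2$ be the vectors pointing to the previous and next pegs. Let $\omega\in\R$ be the signed angle between them, measured in the link of $x$. The turn at $x$ is \textit{good} in either of two cases:
\begin{description}
\item[Type 1] $|\omega|\geq\pi$.
\item[Type 2] $0<|\omega|<\pi$, and some point of $\Z^2$ has the form $\alpha a+\beta b$ with $\alpha,\beta>0$ and $\alpha+\beta\leq1/2$.
\end{description}
A string is \textit{good} if all its turns are good. Every geodesic between pegs is a good string.

Consecutive pegs of a string give arcs with disjoint interiors. To see this, move $q$ so that the arc $\sigma$ of a peg $x$ is a very short segment. The neighbor of $x$ in the direction $\theta\in\R$ is represented by an arc which winds through the angle $\theta$ around $\sigma$, follows a closed geodesic of $T$, and winds back through $-\theta$. Hence a string \textit{lifts} to a chain of curves meeting $c$ once, and the lift is unique up to powers of $T_c$.

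\begin{lemma}
\label{turn}
If $k_-,k,k_+$ lifts a good turn, then it is a good triple. Moreover, $k_+$ is essential and 2-busting in the manifold obtained from $\Sigma_k\times I$ by adding a 2-handle along $k_-$.
\end{lemma}

\begin{proof}
The disk $(c\cap\Sigma_k)\times I$ meets $k_-$ and $k_+$ once each. Cutting along it gives $P\times I$, where $P$ is $T$ minus a neighborhood of $\sigma$. The curves $k_\pm$ join to form a curve $\kappa$. Adding the 2-handle also gives $P\times I$, with $k_+$ homotopic to $\kappa$. If an essential disk of $P\times I$ meets a curve at most once, that curve is a power of a primitive element of $\pi_1(P)$. So by Lemma \ref{glue}(2) it is enough to show that $\kappa$ is not such a power. Recall that each primitive element is conjugate to the class of a straight closed geodesic of $T-p$ \cite{OZ}.

By the description of the arcs above, $\kappa$ follows $-a$, turns through $\omega$, follows $b$, and turns through $-\omega$.

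Suppose that the turn has type 1. Then $\kappa$ lifts to a geodesic line $Z\subset\Omega$, which is an axis of the corresponding deck transformation. If $\kappa$ is a power of a primitive element, this transformation translates a flat strip $S$ with pegs on both boundary lines. By the flat strip theorem \cite[II.2.13]{BH}, $Z$ and the central line of $S$ bound a flat strip, whose interior contains no peg. As $Z$ contains pegs, it is a boundary line of $S$. But the turns along such a line all have the same sign, and those of $Z$ alternate.

Suppose that the turn has type 2. Then $\kappa$ lifts to an embedded periodic line $Z$ in $\R^2-\Z^2$. It follows the zigzag $\dots,a-b,a,0,b,b-a,\dots$, cutting each corner slightly. Let $\lambda$ be the linear function with $\lambda(a)=\lambda(b)=1$, and let $v=\alpha a+\beta b$ be the given lattice point. Then $v$ lies inside the triangle $0,a,b$, so it is on the side of $Z$ where $\lambda$ is large. The lattice point $a-v$ lies inside the triangle $a-b,a,0$, on the other side. If $\kappa$ were a power of a primitive element, a periodic homotopy in $\R^2-\Z^2$ would carry $Z$ to a level line of $\lambda$, keeping each lattice point on its side. This would give $\lambda(v)>\lambda(a-v)=1-\lambda(v)$, contrary to $\lambda(v)\leq1/2$.
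\end{proof}

The next lemma provides the two ends of our chain. If a peg $z$ is not in a strip $S$, there is a shortest path of squares from $S$ to a square containing $z$. We call the first edge it crosses the \textit{exit} of $S$ toward $z$.

\begin{lemma}
\label{ends}
Let $z$ be an endpoint of an edge $w_0$, and let $\Omega_0$ be a side of $w_0$. Let $S\subset\Omega_0$ be a strip not containing $z$, with exit $w$ toward $z$. Suppose that $z$ is not in the tree $\Theta'$ which contains $w$. Then there is a good string in $\Omega_0$ from a peg on the boundary line of $S$ opposite to $w$ to the peg $z$. Its first segment crosses the interior of $w$, and crosses both strips parallel to $S$ adjacent to $w$.
\end{lemma}

\begin{proof}
We may assume that $S$ is horizontal. Let $S'$ be the horizontal strip on the other side of $w$. We use induction on the length of the path of squares from $S$ to $z$.

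\textbf{Case A:} $z\in S'$. Since $z\notin\Theta'$, it lies on the line of $S'$ opposite to $w$. Take the segment ending at $z$ whose midpoint is the midpoint of $w$. It lies in $\Omega_0$ by convexity.

In the other cases $z\notin S'$, so $S'$ does not contain $w_0$, and $S'\subset\Omega_0$. Let $w'$ be the exit of $S'$ toward $z$.

\textbf{Case B:} $w$ and $w'$ lie on opposite lines of $S'$. Choose coordinates with $S=\R\times[0,1]$, $S'=\R\times[1,2]$ and $w=[0,1]\times\{1\}$. The geodesic from $(\xi,0)\in S$ to $z$ goes straight to a point $(\xi_1,1)\in w$, and then straight to a point $(\xi_2,2)\in w'$. Here $\xi_1$ is the point of $[0,1]$ closest to $(\xi+\xi_2)/2$. Since $\xi_2$ is bounded, there is a least integer $\xi$ with $\xi_1>0$.

If $\xi_1=1$, the geodesics from $(\xi-1,0)$ and $(\xi,0)$ to $z$ begin with parallel segments. The triangle on these three points then has two positive angles with sum $\pi$, which is impossible in a CAT(0) space. So $0<\xi_1<1$, and the geodesic from $(\xi,0)$ is the required string.

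\textbf{Case C:} $w$ and $w'$ lie on the same line of $S'$. Then $w'\subset\Theta'$. By induction there is a good string starting at a peg $x$ on the other line of $S'$, whose first segment crosses the interior of $w'$. Put in front of it the segment ending at $x$ whose midpoint is the midpoint of $w$.

Choose coordinates with $x=0$, $w=[i,i+1]\times\{1\}$, $w'=[j,j+1]\times\{1\}$ and $i<j$. Then $a=(2i+1,2)$, and $b$ has height $h\geq2$. The lattice point $(j,1)$ lies strictly between $a/2$ and $b/h$. So the new turn is good, of type 2.
\end{proof}

\section{Twisting along an admissible path}
\label{sec5}

Let $d_0,\dots,d_r$ be an admissible path, and let $e$ be the disk in (A1). Let $T_i:H\to H$ be the full twist along $d_i$, which restricts to the Dehn twist along $c_i=\bd d_i$. For $n=(n_0,\dots,n_{r-2})\in\Z^{r-1}$ put
\[
K(n)=T_0^{n_0}T_1^{n_1}\cdots T_{r-2}^{n_{r-2}}(K_{d_r})\subset H\subset S^3 .
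\]
Each $K(n)$ is a core of $H$, so it has tunnel number at most one.

\begin{theorem}
\label{main}
There are a constant $C$ and a sign $\epsilon$ with the following property. If $\epsilon n_0>0$ and
\[
|n_0+\dots+n_i|\geq C\qquad\text{for } 0\leq i\leq r-2,
\]
then $K(n)$ has a Neuwirth surface which is a Heegaard surface of $S^3$. If $K_e$ is not a 2-bridge knot, the condition $\epsilon n_0>0$ can be omitted.
\end{theorem}

We first explain how to pass from one disk to the next. Let $c,c'$ bound adjacent disks of $H$, and put $\varphi=T_c^{-1}T_{c'}$. For a disk $f$ adjacent to both, let $\K(f)$ be the set of curves which meet each of $c,c'$ once and miss $f$. Such a curve consists of one seam in each pair of pants of the decomposition $c\cup c'\cup\bd f$. So $\K(f)$ is one orbit of the group generated by $T_c$ and $T_{c'}$, and its members are distinguished by their homology classes. A \textit{run of sign $\eta=\pm1$} is a sequence $k,\varphi^\eta k,\varphi^{2\eta}k,\dots$ in $\K(f)$.

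\begin{lemma}
\label{corner}
Let $f,f'$ be disks adjacent to both given disks, such that $\bd f$ and $\bd f'$ meet in two points. Let $\psi=\varphi^{\pm1}$ and $k\in\K(f)$. Then $k$ and $\psi k$ are disjoint, and there is $k'\in\K(f')$ such that $\psi^{-1}k,\,k,\,k',\,\psi k'$ is a corner.
\end{lemma}

\begin{proof}
After a change of coordinates, $\Sigma=\bd(P\times I)$ for a once-punctured torus $P$. Each of $c,c',\bd f,\bd f'$ is the boundary of an arc times $I$. These arcs have classes $u$, $u'$, $v=u+u'$ and $v'=u-u'$ in $H_1(P,\bd P)=H_1(P)$, with $u\cdot u'=1$. Write $y^+\subset P^+$ and $y^-\subset P^-$ for the copies of a closed curve $y$ in the top and bottom faces. Then $v^\pm\in\K(f)$ and $v'^\pm\in\K(f')$.

In homology, $[c]=u^+-u^-$ and $[c']=u'^+-u'^-$. With a suitable sign convention,
\[
\varphi(y^\pm)=y^\pm-(u\cdot y)[c]+(u'\cdot y)[c'] .
\]
This gives $\varphi(v^+)=v^-$ and $\varphi(v'^-)=v'^+$ in homology, and therefore as curves. Interchanging the two faces if necessary, we may assume that $\psi(v^+)=v^-$ and $\psi(v'^-)=v'^+$. After applying powers of $T_c$ and $T_{c'}$, we may assume that $k=v^+$. Then $k$ and $\psi k$ are disjoint. Put $k'=v'^-$.

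The curves $k,\psi k'$ lie in $P^+$ and have intersection number $2$, while $k'\subset P^-$. Likewise $\psi^{-1}k,k'$ lie in $\psi^{-1}P^+$ and have intersection number $2$, while $k\subset\psi^{-1}P^-$. This determines the arcs $\delta'\subset P^-$ and $\delta\subset\psi^{-1}P^-$. It remains to see that they cross once.

Let $Q$ be the four-punctured sphere obtained by cutting $\Sigma$ along $k\cup k'$. The curves $c,c'$ meet $Q$ in four arcs, each going from a copy of $k$ to a copy of $k'$. These arcs cut $Q$ into two disks. The curves $B=\bd P^+$ and $\psi^{-1}B$ separate the copies of $k$ from those of $k'$. Each meets $c\cup c'$ four times, so it crosses each of the four arcs once. There are just two such curves in $Q$: each surrounds the diagonal joining the copies of $k$ in one of the two disks.

Now $B\neq\psi^{-1}B$. Otherwise $\psi^{-1}P^+=P^-$, whereas the class $2v^+-v^-$ of $\psi^{-1}k$ is not carried by $P^-$. The arc $\delta$ joins the copies of $k$ and misses $\psi^{-1}B$. The arc $\delta'$ joins the copies of $k'$ and misses $B$. So they are the two diagonals of the same disk.
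\end{proof}

Thus a run is a chain. By (F3), in the torus of either disk it lifts a string which moves along the boundary line of a strip, in a direction determined by $\eta$. All its triples are good by Lemma \ref{turn}.

\begin{lemma}
\label{connect}
Let $k\in\K(f)$ and $k'\in\K(f')$, where $f,f'$ are any disks adjacent to both given disks, and let $\eta=\pm1$. There are integers $u_0,v_0,\ell_0$ such that for every $\ell\geq\ell_0$ there is a chain from $k$ to
\[
T_c^{\,u_0-\eta\ell}\,T_{c'}^{\,v_0+\eta\ell}\,k'
\]
which begins and ends with four steps of a run of sign $\eta$. Each of its triples is good or lies in a corner, and these corners have no terms in common.
\end{lemma}

\begin{proof}
The possible disks $f$ are the slopes in two of the three parity classes of the four-punctured sphere $\Sigma-(c\cup c')$. They span a connected subgraph of the Farey graph. So there are disks $f=f_0,\dots,f_m=f'$ such that consecutive boundaries meet twice. Put $k^0=k$, and let $k^{j+1}\in\K(f_{j+1})$ be the curve given by Lemma \ref{corner} for $k^j$ and $\psi=\varphi^\eta$. Write $k^m=T_c^{u_0}T_{c'}^{v_0}k'$.

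Follow the run of $k^0$ for four steps, pass from $\psi^4k^0$ to $\psi^4k^1$, follow that run for four steps, and so on. Continue the last run up to $\psi^\ell k^m$. We may take $\ell_0=4(m+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $e_0^+=e$. For $0<i<r$, let $e_i^-$ and $e_i^+$ be the neighbors of $d_{i-1}$ and $d_{i+1}$ on the path which joins these disks in the link of $d_i$. In the space $\Omega$ of $d_i$, let $S_i^-$ be the strip of the pair $\{d_{i-1},e_i^-\}$, and $S_i^+$ that of $\{e_i^+,d_{i+1}\}$. Let $L_i^\pm$ be the boundary line of $S_i^\pm$ in the tree $\Theta(e_i^\pm)$.

Fix signs $\eta_0,\dots,\eta_{r-2}$. For $0\leq i\leq r-1$ we construct a chain $C_i$ by lifting a good string in the space of $d_i$. For $i>0$, it begins with a step of a run of sign $\eta_{i-1}$ for $(c_{i-1},c_i)$. For $i<r-1$, it ends with a step of a run of sign $\eta_i$ for $(c_i,c_{i+1})$. By (F3), this means that the string begins with an edge of $L_i^-$ and ends with an edge of $L_i^+$, in prescribed directions.

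\textbf{The middle chains.} Let $0<i<r-1$. By (A2), $S_i^-\neq S_i^+$, and the path of squares between these strips leaves $S_i^-$ through an edge $w^-\subset L_i^-$ and enters $S_i^+$ through an edge $w^+\subset L_i^+$. Choose a peg of $L_i^-$ outside $w^-$, and a peg of $L_i^+$ outside $w^+$. The geodesic between them begins along $L_i^-$ toward $w^-$, and ends along $L_i^+$ moving away from $w^+$. All four combinations of directions occur. We lift the appropriate one.

\textbf{The last chain.} Let $i=r-1$. Let $S$ be the strip of the last edge of the path from $d_{r-2}$ to $d_r$ in the link. Let $w_0\subset L_i^-$ be the edge through which the path of squares from $S$ enters $S_i^-$. By (A3), the trees containing the boundary lines of $S$ are different from $\Theta(e_i^-)$. So Lemma \ref{ends} applies to either endpoint $z$ of $w_0$, and gives a good string from a peg of $\Theta(d_r)$ to $z$.

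Extend this string by the edge of $L_i^-$ at $z$ other than $w_0$. The string arrives at $z$ from the side of $w_0$ opposite to $S_i^-$, so the new turn has $|\omega|\geq\pi$. Choose $z$ to give the prescribed direction, reverse the string, and lift it.

The last curve of $C_{r-1}$ misses $d_r$ and meets $d_{r-1}$ once, so it is isotopic in $H$ to $K_{d_r}$. The last two curves meet $d_{r-1}$ once each, so they are primitive in $H$. After cutting $H$ along $d_{r-1}$, they join to form a curve with the slope of the last segment. That segment has height at least $2$, so this curve is 2-busting in the resulting solid torus. Lemma \ref{glue}(2) gives (C2).

\textbf{The first chain.} As $d_0$ is primitive, there is a curve $l$ disjoint from $c_0$ which bounds a disk in $X$, and $c_0$ is a longitude of $X$ cut along that disk. In the torus of $d_0$, the slope of $l$ meets the horizontal slope once. We take it to be vertical, and put $\Theta_0=\Theta(l)$.

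If a horizontal tree $\Theta(g)$ meets $\Theta_0$, then $g$ and $l$ miss a common arc, so they can be isotoped to meet once, and $g$ bounds a primitive disk. Hence, by (A1), $\Theta_0$ misses $\Theta(e)$, and the path of squares from $\Theta_0$ enters $S_0^+$ through an edge $w_0\subset L_0^+$. Let $\Omega_0$ be the side of $w_0$ containing $\Theta_0$. Among the vertical strips with a boundary line in $\Theta_0$, let $S$ be the one nearest to $w_0$. Then $S\subset\Omega_0$, and the path of squares to $w_0$ leaves $S$ through its other boundary line. Let $\Theta'$ be the vertical tree containing that line.

At most one endpoint of $w_0$ lies in $\Theta'$. Apply Lemma \ref{ends} to an endpoint $z\notin\Theta'$, and extend the string by an edge of $L_0^+$ as before. This realizes at least one value of $\eta_0$, and both values if $\Theta'$ misses $\Theta(e)$.

The first curve of a lift misses $l$ and meets $c_0$ once. So we can choose the lift $C_0$ such that this curve $k_0$ bounds a disk in $X$. Then $l$ is a meridian of the solid torus $R_0$. The first segment of the string has width at least $2$, so $k_1$ has algebraic intersection at least $2$ in absolute value with $l$. Together with Lemma \ref{turn}, this gives (C1).

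Suppose that $\Theta'=\Theta(l')$ meets $\Theta(e)$, in the peg of an arc $\sigma$. We claim that $K_e$ is a 2-bridge knot. The torus of $d_0$ divides $S^3$ into solid tori $W\subset H$ and $W'\supset X$. We have $K_e=\sigma\cup t$, where $t\subset W'$ is the arc dual to $d_0$. The arc $t$ is parallel in $W'$ to an arc which misses $l$ and crosses $l'$ once. So $l'$ bounds a meridian disk $\Delta$ of $W'$ which cuts $(W',t)$ into a trivial 2-string tangle. The complementary ball $W\cup N(\Delta)$ contains the unknotted arc $t\cap N(\Delta)$. It also contains $\sigma$, which misses $l'$ and so lies in its boundary. Pushing $\sigma$ into this ball gives a second trivial tangle, which proves the claim.

\textbf{Joining the chains.} Put $g_0=\mathrm{id}$ and $g_{i+1}=g_iT_i^{n_i}$. We join the chains $g_iT_i^{a_i}C_i$, where $a_0=0$ and the other $a_i$ are to be chosen. Let $k$ be the last curve of $C_i$ and $k'$ the first curve of $C_{i+1}$. After applying $g_i^{-1}$, we must connect $T_i^{a_i}k$ to $T_i^{n_i}T_{i+1}^{a_{i+1}}k'$. Apply $T_i^{a_i}$ to the chain of Lemma \ref{connect}, whose constants we now call $u_i,v_i$. This does the job provided that
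\[
\eta_i\ell_i=a_i-n_i+u_i,\qquad a_{i+1}=v_i+\eta_i\ell_i ,
\]
and $\ell_i$ is large enough. These equations determine the $a_i$ and $\ell_i$, and they give
\[
\eta_i\ell_i=-(n_0+\dots+n_i)+\sum_{j\leq i}u_j+\sum_{j<i}v_j .
\]

Choose $\eta_i$ opposite to the sign of $n_0+\dots+n_i$. For $i=0$ this is allowed for at least one sign $\epsilon$ of $n_0$, and for both signs if $K_e$ is not a 2-bridge knot. There are finitely many choices of signs, so all the constants are bounded independently of $n$. Hence, if $C$ is large, every $\ell_i$ is large enough.

The triple at each junction consists of three consecutive terms of a run, so the whole chain satisfies (C3). It begins with $C_0$, so it satisfies (C1). It ends with the image of $C_{r-1}$ under a homeomorphism of $H$, so it satisfies (C2). Its last curve is isotopic to $g_{r-1}(K_{d_r})=K(n)$. Proposition \ref{criterion} completes the proof.
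\end{proof}

Lemma \ref{path} and Theorem \ref{main} together give the following.

\begin{corollary}
\label{cor}
Let $K$ have an unknotting tunnel of depth at least five, and take an admissible path ending at it.
\begin{enumerate}
\item The knot obtained from $K$ by $n_0$ full twists along the unknot $\bd d_0$ satisfies the Neuwirth conjecture for all sufficiently large $n_0$ of one sign.
\item If $K_e$ is not a 2-bridge knot, the same holds for all but finitely many $n_0$. Moreover, the conjecture holds for $K(n)$ for all but $O(M^{r-2})$ of the vectors $n\in[-M,M]^{r-1}$.
\end{enumerate}
\end{corollary}

\begin{example}
Let $H=P\times I$, where $P$ is a standard torus minus an open disk. An arc of slope $(p,q)$ in $P$ gives a disk $d(p,q)$ of $H$, whose knot is the $(p,q)$-torus knot. Two such disks are adjacent when their slopes are Farey neighbors, and $d(1,1)$ and $d(1,2)$ are primitive. The path $d(1,1),d(4,5),d(11,14)$ is admissible, with $e=d(3,4)$. Indeed, the link of $d(1,1)$ contains the path with slopes $(1,2),(2,3),(3,4),(4,5)$, and the link of $d(4,5)$ contains the path with slopes $(1,1),(3,4),(7,9),(11,14)$. So admissible paths also occur at small depth. Any continuation of this path in the Farey graph that satisfies (A2) and (A3) is again admissible. Since the $(3,4)$-torus knot is not a 2-bridge knot, Theorem \ref{main} applies to all the resulting families with no sign condition.
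\end{example}

\end{document}
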